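\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\veps{\vec\epsilon}
\def\vk{\vec k}
\def\vz{\vec z}
\def\hS{\widehat S}
\def\hD{\widehat D}
\def\hW{\widehat W}
\def\hP{\widehat P}
\def\hn{\widehat n}
\def\by{\bar y}
\def\LA{\langle}
\def\RA{\rangle}
\def\AYM{A_{\rm YM}}
\def\pd{\partial}

\begin{document}

\title{An Exact Cosmological Double Copy for All Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the differential double copy of Lee and Wang to massless fields of arbitrary, unequal integer spins in (A)dS$_{d+1}$. For $d\ge4$, all parity-even three-point functions of conserved currents follow from flat-space amplitudes by substituting four fixed differential operators. We evaluate their transverse-traceless parts in momentum space in closed form, for every $d\geq 3$. The correlators whose amplitude contains $n$ Yang-Mills factors are generated by the $n$-th power of a shifted Yang-Mills amplitude, times one scalar triple-$K$ integral in $d+2n$ dimensions at rescaled energies. This is an algebraic double copy that holds at generic kinematics. We also show that the literal extension of the Lee--Wang formula violates conservation for every spin above two when $d\ge4$, and we correct it.
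\end{abstract}

\maketitle

\section{Introduction}

Three-point functions of conserved currents encode the cubic interactions of massless particles in (anti-)de Sitter space. In flat space, these interactions are very simple. For spins $s_1,s_2,s_3$, the parity-even amplitudes are spanned by~\cite{Metsaev,CPPR}
\begin{equation}
A_n=\AYM^{\,n}\,y_1^{s_1-n}y_2^{s_2-n}y_3^{s_3-n},\qquad \AYM=w_1y_1+w_2y_2+w_3y_3,\qquad 0\le n\le\min_a s_a , \label{flat}
\end{equation}
where $y_a=\veps_a\cdot\vk_{a+1}$, $w_a=\veps_{a+1}\cdot\veps_{a-1}$, and labels are taken modulo three. Products of amplitudes are again amplitudes, and the double copy~\cite{KLT,BCJ} of Yang-Mills (YM) theory into gravity is the first example. Cosmological correlators inherit this structure on their total-energy singularity~\cite{MP,Raju,FLM,LM}. How much of it survives at generic energies is an active question (see~\cite{Rev1,Rev2} for reviews).

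Lee and Wang~\cite{LW}, and independently Li~\cite{Li}, found an answer for gluons and gravitons. They wrote the gluon correlator as a weight-shifting operator~\cite{CPPR2,KKS,BDJLP} acting on a scalar seed, and the graviton correlator as an ordered square of that operator. Ref.~\cite{LW} also gave one higher-derivative structure for equal spins, and left the higher-spin double copy open. A related observation is that squaring the gluon numerator gives the graviton correlator in two fewer dimensions~\cite{AKM}. The radial integrals of higher-spin vertices are invariant under the same shift~\cite{AKW}.

For general spins, much is known in the bulk and in position space. Joung and Taronna constructed the cubic vertices in (A)dS by deforming the four factors of \eqref{flat} with total derivatives~\cite{JT,JLT}. Generating functions for the position-space correlators were given in~\cite{Zh}, and the Witten diagrams were evaluated in~\cite{ST}. Momentum space, which is the setting for cosmology, is less developed. The general-$d$ results cover currents of spin at most two~\cite{BMS}, or at most two such currents together with a general tensor~\cite{INT}. The all-spin results use spinors or twistors special to $d=3$~\cite{Jain,BMPR} or $d=4$~\cite{Bala,CK}. To our knowledge, no momentum-space formula covers all couplings of three currents of arbitrary spins in general $d$.

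In this paper, we derive such a formula, Eq.~\eqref{main}, and find that it factorizes like \eqref{flat}. We first give a differential representation of all the correlators, and prove directly on the boundary that they are conserved and complete. This step combines the operator ordering of~\cite{Li} with the boundary counterpart of the building blocks of~\cite{JT}. We then evaluate the operators in momentum space, where all spins sum into one scalar function. Finally, we settle the higher-spin extension of the formula of~\cite{LW}.

\section{Correlator Building Blocks}

We use the embedding formalism~\cite{CPPR}, with $X_a^2=X_a\cdot Z_a=Z_a^2=0$. On the Poincar\'e section, $X_a\cdot X_b=-\frac12x_{ab}^2$, $Z_a\cdot X_b=-\vz_a\cdot\vec x_{ab}$ and $Z_a\cdot Z_b=\vz_a\cdot\vz_b$. In momentum space $\vec x_a\to i\pd_{\vk_a}$, and we omit the delta function for the total momentum. Evaluating a correlator \emph{on-shell} means setting $\vz_a=\veps_a$ with $\veps_a\cdot\vk_a=0$, which selects its transverse-traceless part. We write $k_a=|\vk_a|$ and $\nu_a=\Delta_a-d/2$. A conserved current has $\Delta_a=d+s_a-2$, and we include $s_a=0$ as the scalar of weight $d-2$.

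As in dimensional regularization, we first treat $d$ and the weights as generic parameters, with the scalar products as independent variables. The resulting identities are meromorphic, so they hold wherever both sides are finite. We check finiteness at integer $d$ below.

The scalar seed is the triple-$K$ integral~\cite{BMS}
\begin{equation}
\Phi_\Delta=\int_0^\infty dr\,r^{\frac d2-1}\prod_a k_a^{\nu_a}K_{\nu_a}(k_ar)=\int d\mu_\Delta,\qquad
d\mu_\Delta=dr\,r^{\frac d2-1}\prod_a\frac{dt_a}{2t_a}(rt_a)^{\nu_a}e^{-\frac12t_ar^2-\frac{k_a^2}{2t_a}} , \label{seed}
\end{equation}
where all integrals run over the positive half-line. Its Fourier transform is
\begin{equation}
\Phi_\Delta=c_d\,2^p\,\Gamma(p)\prod_a\Gamma(\delta_a)(-\xi_a)^{-\delta_a},\qquad
p=\frac{\Delta_1+\Delta_2+\Delta_3-d}{2},\qquad \delta_a=\frac{\Delta_{a+1}+\Delta_{a-1}-\Delta_a}{2}, \label{pos}
\end{equation}
where $\xi_a=X_{a+1}\cdot X_{a-1}$ and $c_d\neq0$ depends only on $d$. If $\Delta'$ is obtained by raising both $\Delta_{a\pm1}$ by one, then
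\begin{equation}
\xi_a\Phi_{\Delta'}=-2p\,\delta_a\Phi_\Delta,\qquad \pd_{\xi_a}\Phi_\Delta=\frac{1}{2p}\Phi_{\Delta'} . \label{shift}
\end{equation}
The normalized weight operator $\hW_{a+1,a-1}$ of~\cite{LW} is $-\xi_a/(2p\delta_a)$, so it maps $\Phi_{\Delta'}$ exactly to $\Phi_\Delta$.

Besides multiplication by $X^A$, we need two weight-shifting operators~\cite{KKS,Li},
\begin{equation}
E^A=Z^A+\frac{1}{\Delta+\ell-1}(Z\cdot\pd_X)X^A,\qquad P^A=(d+2X\cdot\pd_X)\pd_X^A-X^A\pd_X^2 .
\end{equation}
The first raises the spin of a primary of weight $\Delta$ and spin $\ell$. The second raises the weight of a scalar, and is the shadow conjugate of $X^A$:
\begin{equation}
P^A=k^{2\nu+2}X^Ak^{-2\nu}. \label{shadowP}
\end{equation}
Indeed, both sides are conformally covariant, and both have $+$ component $k^2$. In particular, the components of $P$ commute. The contractions $\hS_{ab}=E_a\cdot E_b$ and $\hD_{ab}=iE_a\cdot X_b$ are the normalized operators of~\cite{LW}. We add $\hP_{ab}=iE_a\cdot P_b$.

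The action of $E$ has a useful description. The operators $e=X\cdot\pd_Z$ and $f=Z\cdot\pd_X$ generate $\mathfrak{sl}(2)$, with $[e,f]=-\Delta-\ell$ on functions of degree $-\Delta$ in $X$ and $\ell$ in $Z$. Primaries are the functions annihilated by $e$. For generic $\Delta$, and for all $\Delta>1$, such a function has a unique expansion $\phi=\sum_jf^j\psi_j$ with $e\psi_j=0$. Let $\Pi\phi=\psi_0$, which is the $\mathfrak{sl}(2)$ extremal projector. Applying $e$ to the expansion gives
\begin{equation}
\Pi\phi=\phi+f\Big(\frac{e\phi}{\Delta+\ell-2}+f(\cdots)\Big),\qquad \Pi f=0,\qquad \Pi Z^A=E^A\Pi . \label{proj}
\end{equation}
We write $\simeq$ for equality up to terms in the image of $f$, at any of the three points. Since $f=\vz\cdot\pd_{\vec x}$ becomes $i\vz\cdot\vk$, such terms vanish on-shell.

The projector also makes the divergence easy to compute. Take $\Delta=d+s-2$ and extend $\phi$ homogeneously off the cone. The divergence of $J=\Pi\phi$ is the primary $(\nu\,\pd_X\cdot\pd_Z-\frac12f\pd_Z^2)J$~\cite{CPPR}. Now use \eqref{proj} with $\Delta+s-2=2\nu$, together with $[\pd_X\cdot\pd_Z,f]=\pd_X^2$ and $[\pd_X^2,e]=2\pd_X\cdot\pd_Z$. This gives
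\begin{equation}
{\rm div}\,\Pi\phi=\Pi\big(\nu\,\pd_X\cdot\pd_Z+\tfrac12\pd_X^2\,e\big)\phi
=\Pi\big((\nu+1)\pd_X\cdot\pd_Z+\tfrac12e\,\pd_X^2\big)\phi=-\tfrac12\,\Pi\,(P\cdot\pd_Z)\phi . \label{divP}
\end{equation}
Taking the divergence therefore replaces a polarization by a momentum. For spins one and two, this was noted in~\cite{Li}.

\section{Amplitude-Correlator Dictionary}

Let $B$ be a polynomial in $y_a$, $\by_a$, $w_a$ and $\xi_a$. We define a conformal three-point structure $[B]_X$ by substituting
\begin{equation}
y_a\to iZ_a\cdot X_{a+1},\qquad \by_a\to iZ_a\cdot X_{a-1},\qquad w_a\to Z_{a+1}\cdot Z_{a-1},
\end{equation}
multiplying each monomial by the seed that gives the result weights $\Delta_a$, and applying $\Pi$ at all three points. We define $[B]_P$ in the same way, with every $X_a$ in $B$ replaced by $P_a$. By \eqref{proj}, these are products of $\hS$ and $\hD$, or of $\hS$ and $\hP$, in which every $E$ stands to the left of every $X$ or $P$. We call this \emph{spin ordering}. It differs from the normal ordering of~\cite{LW}, which keeps each $\hD_{ab}$ intact.

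The variables $\xi_a$ and $\by_a$ are redundant. From \eqref{shift} and $if_2(B\Phi)\simeq0$, we obtain
\begin{equation}
\xi_aB\simeq-2p\,\delta_aB,\qquad
\by_2B\simeq-y_2B+2p\,(w_3\pd_{y_1}+w_1\pd_{\by_3})B , \label{rel}
\end{equation}
and cyclic permutations, for $B$ free of $\xi$. Here $p$ and $\delta_a$ belong to the seed of the monomial they multiply.

This reduction can be applied to any correlator. The parity-even structures have a basis of monomials in $V_1\propto y_1\xi_2-\by_1\xi_3$, $H_3\propto w_3\xi_3+y_1\by_2$ and their cyclic images, multiplied by powers of the $\xi_a$~\cite{CPPR}. These six invariants are independent for $d\ge4$. Expand a basis element, convert the powers of $\xi$ into seeds by \eqref{pos}, and eliminate $\by$ by \eqref{rel}. This defines a linear map $R$ from structures to polynomials in $y$ and $w$, with $[RC]_X=C$. The two spaces have the same dimension, so
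\begin{equation}
R\,[B]_X=B(y,w). \label{R}
\end{equation}
Only inverse gamma functions and polynomials enter, so \emph{the matrix elements of $R$ are entire in $d$ and $\Delta$}. We call the part of $RC$ of highest degree in $y$ the \emph{leading term} of $C$.

Next, we evaluate the brackets on-shell, where $\Pi$ can be dropped. Each $X_b$ requires a seed with $\nu_b$ raised by one, which inserts $rt_b$ in \eqref{seed}. Thus $iZ_a\cdot X_b$ acts under the integral as $rt_b\,\vz_a\cdot(\pd_{\vk_a}-\pd_{\vk_b})$. The exponential $\exp(\alpha\cdot y-\beta\cdot\by)$ then translates the momenta by
\begin{equation}
\vk_1\to\vk_1+r(\alpha_1t_2-\beta_1t_3)\vz_1+rt_1(\beta_2\vz_2-\alpha_3\vz_3),
\end{equation}
and cyclically. Substituting this in the Gaussians of \eqref{seed} gives
\begin{equation}
\big[e^{\alpha\cdot y-\beta\cdot\by}\big]_X\Big|_{z\to\epsilon}
=\int d\mu_\Delta\exp\Big(r\,\gamma\cdot y+r^2\sum_at_a(w_a\gamma_{a+1}\gamma_{a-1}-\Omega)\Big), \label{onshell}
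\end{equation}
where
\begin{equation}
\gamma_a=\alpha_a+\beta_a,\qquad \Omega=w_3\alpha_1\beta_2+w_1\alpha_2\beta_3+w_2\alpha_3\beta_1 .
\end{equation}
The identity is understood order by order in $\alpha$ and $\beta$, which may depend on $w$. On its right side, $y_a$ and $w_a$ are the flat-space variables of \eqref{flat}. It has three consequences.

\emph{(i) A structure is determined by its on-shell part.} By \eqref{onshell} at $\beta=0$, the terms of highest degree in $y$ are the leading term times a nonzero triple-$K$ integral. If the on-shell part vanishes, so does the leading term, and hence the structure.

\emph{(ii) Relations among $X$-brackets transfer to $P$-brackets.} By \eqref{shadowP} and $K_\nu=K_{-\nu}$,
\begin{equation}
[B]_P\big|_{z\to\epsilon}=\prod_ak_a^{2\nu_a}\;[B]_X\big|_{z\to\epsilon,\ \Delta\to d-\Delta}. \label{shadow}
\end{equation}
By (i), the relations \eqref{rel} then hold inside $[\ \cdot\ ]_P$. Their coefficients $\tilde p$ and $\tilde\delta_a$ are computed as for an $X$-bracket with the shadow weights $d-\Delta_a$.

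\emph{(iii) The two brackets are related by a triangular map.} Let $M_a=w_a\pd_{y_{a+1}}\pd_{y_{a-1}}$. For $B(y,w)$, Eq.~\eqref{onshell} applies $\exp(r^2\sum_at_aM_a)$ to $B$ and then sets $y\to ry$. Let $\theta_a$ denote $\frac12r\pd_r$ acting on the $a$-th Bessel function. Inserting $(r^2t_a)^j/j!$ is the same as applying $(-2)^j\binom{\theta_a-\nu_a/2}{j}$. The exponential therefore equals $\prod_a(1-2M_a)^{\theta_a-\nu_a/2}$. For the $P$-bracket, the sign of $\nu_a$ is reversed. Using (i), we conclude that
\begin{equation}
[B]_P=\Big[\prod_a(1-2M_a)^{\nu_a}B\Big]_X . \label{convert}
\end{equation}
The series terminates, has coefficients polynomial in $\nu_a$, and preserves the part of highest degree in $y$.

It remains to translate conservation. Set $\Delta_a=d+s_a-2$. By \eqref{divP}, the divergence at point 1 of $[B(y,w)]_P$ is $\frac i2$ times the $P$-bracket of
\begin{equation}
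(y_3\pd_{w_2}+\by_2\pd_{w_3}-\xi_3\pd_{y_1})B .
\end{equation}
This has spins $(s_1-1,s_2,s_3)$ and shadow weights $(1-s_1,2-s_2,2-s_3)$. For a monomial with these spins, counting degrees gives
\begin{equation}
\tilde\delta_3=y_3\pd_{y_3}-y_2\pd_{y_2}-w_3\pd_{w_3},\qquad \tilde p=2-\tfrac d2-\textstyle\sum_aw_a\pd_{w_a}.
\end{equation}
When we apply \eqref{rel}, the two terms containing $w_3\pd_{w_3}$ cancel, and we are left with
\begin{equation}
{\rm div}_1[B]_P=\tfrac i2[{\cal D}_1B]_P,\qquad
{\cal D}_1=y_3\pd_{w_2}-y_2\pd_{w_3}+2\tilde p\,(y_3\pd_{y_3}-y_2\pd_{y_2})\pd_{y_1}. \label{D1}
\end{equation}
The first two terms are the flat-space gauge variation. The full operator has the form of the bulk gauge variation of~\cite{JT,JLT}.

\section{Three-Point Double Copy}

\subsection{Differential Form}

We promote the four factors in \eqref{flat} to
\begin{equation}
Y_1=-y_1-2\by_1,\qquad Y_2=2y_2+\by_2,\qquad Y_3=\tfrac12(y_3-\by_3),\qquad G=w_2y_2-w_1\by_1+w_3Y_3 . \label{YG}
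\end{equation}
In flat space $\by_a=-y_a$, and these reduce to $y_a$ and $\AYM$. The deviations play the role of the total derivatives in~\cite{JT}. With $m_a=s_a-n$, define
\begin{equation}
\LA J_{s_1}J_{s_2}J_{s_3}\RA_n=\big[G^nY_1^{m_1}Y_2^{m_2}Y_3^{m_3}\big]_P,\qquad 0\le n\le\min_as_a . \label{diff}
\end{equation}
In the language of~\cite{LW}, we replace each contraction of $\veps_a$ with $\vk_b$ by $\hP_{ab}\hW_{ab}$, and each $\veps_a\cdot\veps_b$ by $\hS_{ab}\hW_{ab}$. The spin-ordered product, with the $\hW$'s on the right, acts on the single seed with weights $d+2s_a-2$.

\emph{The correlators \eqref{diff} are conserved at all three points for every $d\ge3$. For $d\ge4$, they form a basis of the parity-even conserved three-point functions.}\footnote{The only exception to finiteness is the three-scalar seed in $d=3$, where the overall factor $\Gamma(d-3)$ should be removed.} Multiplying amplitudes thus corresponds to multiplying operators inside the ordering symbol. For example, with $F=Y_1Y_2Y_3$, the two gluon structures are $G$ and $F$, and the three graviton structures are $G^2$, $GF$ and $F^2$.

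We first prove conservation for generic $d$. Divide every seed by $2^{\tilde p}\Gamma(\tilde p)$, which replaces $2\tilde p$ by $1$ in \eqref{rel} and \eqref{D1}. All terms in \eqref{diff} contain the same number of $P$'s, so this only changes the overall normalization. In this normalization,
\begin{equation}
e^{\alpha\cdot y-\beta\cdot\by}\simeq e^{\gamma\cdot y-\Omega}. \label{reduce}
\end{equation}
To see this, note that the two sides agree at $\beta=0$. By \eqref{rel}, the operator $\pd_{\beta_2}-\pd_{\alpha_2}$ multiplies each side by $w_1\beta_3-w_3\alpha_1$, and similarly for the other labels.

The generating function $\exp(\tau G+\sigma\cdot Y)$ corresponds to
\begin{equation}
\gamma_a=\sigma_a+\tau w_a,\qquad
\alpha=(-\sigma_1,\ 2\sigma_2+\tau w_2,\ \tfrac12\gamma_3),\qquad
\beta=(2\sigma_1+\tau w_1,\ -\sigma_2,\ \tfrac12\gamma_3).
\end{equation}
Hence
\begin{equation}
\Omega=w_3\sigma_1\sigma_2+\gamma_3(w_1\sigma_2+w_2\sigma_1+\tau w_1w_2)=\frac{\gamma_1\gamma_2\gamma_3-\sigma_1\sigma_2\sigma_3}{\tau}. \label{Omega}
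\end{equation}
This is cyclically symmetric, so it suffices to check one point. For $B=e^{\gamma\cdot y-\Omega}$, we have $\pd_{w_2}B=(\tau y_2-\gamma_1\gamma_3)B$ and $\pd_{w_3}B=(\tau y_3-\gamma_1\gamma_2)B$. Therefore
\begin{equation}
{\cal D}_1B=\big(-\gamma_1(y_3\gamma_3-y_2\gamma_2)+(y_3\gamma_3-y_2\gamma_2)\gamma_1\big)B=0 .
\end{equation}

Now return to the original normalization. By \eqref{rel} and \eqref{convert}, the correlator \eqref{diff} is an $X$-bracket with coefficients polynomial in $d$ and with leading term $A_n$. At the conserved weights, the seed of a monomial in $y$ and $w$ has
\begin{equation}
\delta_a=\tfrac d2-1+y_{a+1}\pd_{y_{a+1}}+w_a\pd_{w_a},\qquad p=d-3+\textstyle\sum_a(y_a\pd_{y_a}+w_a\pd_{w_a}). \label{posit}
\end{equation}
These are positive for $d\ge3$, apart from the three-scalar case in $d=3$. The correlator is thus finite at separated points, and conservation at integer $d$ follows by continuity.

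Finally, let $d=d_0\ge4$. The correlators \eqref{diff} are independent, because their leading terms have different degrees $s_1+s_2+s_3-2n$. Let $C$ be any parity-even conserved structure. By \eqref{posit} and \eqref{convert}, we can write $C=[B]_P$ at $d_0$. Keep $B$ fixed and vary $d$. By \eqref{R}, \eqref{convert} and \eqref{D1}, $R\,{\rm div}_a[B]_P$ is polynomial in $d$. Its top-degree part is proportional to the flat gauge variation of the leading term of $C$. Since $R$ is entire, this polynomial vanishes at $d_0$, so the leading term is gauge invariant.

A gauge-invariant polynomial depends on $w$ only through $\AYM$, with coefficients rational in $y$. Setting $w_2=w_3=0$ shows that only $y_1$ can occur in their denominators, and by symmetry no denominators occur. The leading term is therefore a multiple of one $A_n$. Subtracting the corresponding correlator \eqref{diff} lowers the degree, and induction proves completeness.

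\subsection{Momentum Space}

Define a shifted YM amplitude and three rescaling factors by
\begin{equation}
{\cal A}=\AYM-\sum_ak_a^2\,w_{a+1}w_{a-1},\qquad
L_a=1-2\lambda_a,\qquad \lambda_a=y_a-\sum_{b\ne a}k_b^2\,\veps_a\cdot\veps_b ,
\end{equation}
and let
\begin{equation}
I_\nu(q_1,q_2,q_3)=\int_0^\infty dr\,r^{\nu+1}\prod_aq_a^\nu K_\nu(q_ar).
\end{equation}
This is the seed \eqref{seed} for three scalars of weight $D-2$ in $D=2\nu+4$ dimensions. Our main result is
\begin{equation}
\boxed{\ {\cal G}^{(d)}_n=\frac{{\cal A}^{\,n}}{(L_1L_2L_3)^{\nu}}\,I_\nu\big(k_1\sqrt{L_1},\,k_2\sqrt{L_2},\,k_3\sqrt{L_3}\big),\qquad \nu=\frac d2+n-2 .\ } \label{main}
\end{equation}
\emph{The on-shell part of $\LA J_{s_1}J_{s_2}J_{s_3}\RA_n$ is $m_1!\,m_2!\,m_3!$ times the term of degree $(s_1,s_2,s_3)$ in the Taylor expansion of ${\cal G}^{(d)}_n$ in the three polarizations.}

To derive this, apply \eqref{onshell} and \eqref{shadow} to $\exp(\tau G+\sigma\cdot Y)$. From \eqref{Omega},
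\begin{equation}
\Omega-w_3\gamma_1\gamma_2=\sigma_3U_3,\qquad U_3=w_1\sigma_2+w_2\sigma_1+\tau w_1w_2,
\end{equation}
and cyclically. Change variables to $u_a=k_a^2/t_a$, and note that $\nu_a=\nu+m_a$. The correlator is then $n!\,m_1!\,m_2!\,m_3!$ times the coefficient of $\tau^n\sigma_1^{m_1}\sigma_2^{m_2}\sigma_3^{m_3}$ in
\begin{equation}
\int dr\,r^{\frac d2-1}\prod_a\frac{du_a}{2u_a}\Big(\frac{u_a}{r}\Big)^{\nu+m_a}
\exp\Big(r\,\sigma\cdot y+r\tau\AYM-\sum_a\Big[\frac{u_a}2+\frac{k_a^2r^2}{2u_a}(1+2\sigma_aU_a)\Big]\Big).
\end{equation}
The factors $(u_a/r)^{m_a}$ can be absorbed by $\sigma_a\to\sigma_au_a/r$. We also send $\tau\to\tau/r$, at the cost of a factor $r^n$. The measure no longer depends on the $m_a$. Each $\sigma_a$ counts one power of $\veps_a$ beyond the $n$ that accompany $\tau^n$, so we may set $\sigma_a=1$ and select the spins by degree. The integral becomes
\begin{equation}
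e^{\tau{\cal A}}\int dr\,r^{\nu+1}\prod_a\int\frac{du_a}{2u_a}\Big(\frac{u_a}{r}\Big)^{\nu}\exp\Big(-\frac{u_aL_a}{2}-\frac{k_a^2r^2}{2u_a}\Big). \label{uint}
\end{equation}
The $u_a$ integral equals $L_a^{-\nu}q_a^\nu K_\nu(q_ar)$ with $q_a=k_a\sqrt{L_a}$. Taking the coefficient of $\tau^n/n!$ proves \eqref{main}.

Since $\nu$ depends only on $d+2n$, we obtain the exact double-copy relations
\begin{equation}
{\cal G}^{(d)}_{n+1}={\cal A}\;{\cal G}^{(d+2)}_n,\qquad {\cal G}^{(d)}_n={\cal A}^{\,n}\,{\cal G}^{(d+2n)}_0 . \label{dc}
\end{equation}
They involve no derivatives, ordering prescription or kinematic limit. They lift the dimension shift of~\cite{AKM,AKW} to the full transverse-traceless correlators, for all spins and couplings.

Expanding \eqref{uint} in $\lambda_a$ writes each correlator as a finite sum of triple-$K$ integrals, selected from
\begin{equation}
{\cal G}^{(d)}_n={\cal A}^{\,n}\sum_{j_1,j_2,j_3\ge0}\int_0^\infty dr\,r^{\nu+1}\prod_a\frac{(r\lambda_a)^{j_a}}{j_a!}\,k_a^{\nu+j_a}K_{\nu+j_a}(k_ar). \label{series}
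\end{equation}
At fixed spins, the highest power of $r$ has $j_a=m_a$ and multiplies $A_n$. It produces the leading singularity $k_T^{(3-d)/2-n-m_1-m_2-m_3}$ in the total energy $k_T=k_1+k_2+k_3$. The flat-space limit is therefore \eqref{flat}.

For even $d$ and $\nu\ge1$, the integral $I_\nu$ has a simple pole from small $r$, whose residue is a polynomial in the $q_a^2$. At each order in the polarizations this gives a contact term, to be removed by a local counterterm. For odd $d$, the generating functions are elementary. In $d=3$, omitting a factor $(\pi/2)^{3/2}$,
\begin{equation}
{\cal G}_0=-\frac{\log Q}{k_1k_2k_3},\qquad
{\cal G}_1=\frac{\cal A}{\sqrt{L_1L_2L_3}\;Q},\qquad
{\cal G}_2=\frac{{\cal A}^2}{(L_1L_2L_3)^{3/2}}\Big(\frac{e_3}{Q^2}+\frac{e_2}{Q}-Q\Big),
\end{equation}
where $Q$, $e_2$ and $e_3$ are the elementary symmetric polynomials in the $q_a$. In ${\cal G}_0$ we have dropped the pole of the three-scalar term, which does not depend on the polarizations. The lowest term of ${\cal G}_2$ is the Einstein three-point function~\cite{MP}.

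As a check with unequal spins, take spins $(2,1,1)$ and $n=1$. With $\psi_a=(k_ar)^{\nu_a}K_{\nu_a}(k_ar)$, Eq.~\eqref{series} gives
\begin{equation}
\LA J_2J_1J_1\RA_1=\int dr\,r^{3-d}\,\psi_2\psi_3\Big(y_1\AYM\,\psi_1+w_2w_3\frac{\psi_1'}{r}\Big).
\end{equation}
The bulk vertex $h^{\mu\nu}F_{\mu\rho}F_\nu{}^\rho$ gives the same first term, together with $w_2w_3\,\psi_1(\psi_2'\psi_3'-\vk_2\cdot\vk_3\,\psi_2\psi_3)$. The Bessel equations and an integration by parts turn the latter into the second term.

\subsection{Minimal Couplings}

For equal spins $\ell$ and $n=\ell$, only the lowest term of \eqref{main} contributes:
\begin{equation}
\LA J_\ell J_\ell J_\ell\RA_\ell\big|_{z\to\epsilon}=\AYM^{\,\ell}\;I_{\frac d2+\ell-2}(k_1,k_2,k_3). \label{minimal}
\end{equation}
For example, with $e_2$ and $e_3$ now built from the $k_a$,
\begin{equation}
\Big(\frac2\pi\Big)^{3/2}I_{5/2}=\frac{2e_3^2}{k_T^3}+\frac{3e_2e_3}{k_T^2}+\frac{3e_2^2}{k_T}+3e_3-9e_2k_T+3k_T^3 .
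\end{equation}
This is the $d=5$ graviton form factor of~\cite{LW}. By \eqref{minimal}, it is also the spin-three form factor in $d=3$.

These correlators can be written using only the operators of~\cite{LW}. Let $g=w_2y_2+w_3y_3-w_1\by_1$. For $e^{\tau g}$, we have $\gamma_a=\tau w_a$ and $\Omega=\tau^2w_1w_2w_3$, so the $r^2$ term in \eqref{onshell} vanishes. Hence $[g^\ell]_X$ has the on-shell part \eqref{minimal}, and by (i),
\begin{equation}
\LA J_\ell J_\ell J_\ell\RA_\ell=[g^\ell]_X=
\Big\{\big(\hS_{12}\hD_{31}\hW_{23}+\hS_{31}\hD_{23}\hW_{12}-\hS_{23}\hD_{13}\hW_{12}\big)^\ell\Big\}_{\text{spin-ordered}}\;\Phi_{d+2\ell-2}. \label{fixed}
\end{equation}
This is the higher-spin version of the Lee--Wang double copy.

It is tempting to keep instead their operator $\hn_1=\hS_{12}\hD_{31}\hW_{23}+{\rm cyc.}$ and their ordering, which gives
\begin{equation}
:\!\hn_1^\ell\!:\Phi_{d+2\ell-2}=\sum_{n_1+n_2+n_3=\ell}\frac{\ell!}{n_1!\,n_2!\,n_3!}\,
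\hS_{23}^{n_1}\hS_{31}^{n_2}\hS_{12}^{n_3}\,\hD_{12}^{n_1}\hD_{23}^{n_2}\hD_{31}^{n_3}\,\Phi_{\Delta},\qquad \Delta_a=d+\ell-2+n_{a-1}. \label{naive}
\end{equation}
\emph{This equals \eqref{fixed} for $\ell=1,2$, but for $d\ge4$ it is not conserved for any $\ell\ge3$.}

To show this, we compare the two expressions after applying $R$. Both have leading term $\AYM^\ell$. Consider the coefficient of $w_1w_2w_3(w_1y_1)^{\ell-2}$. By \eqref{posit}, its seed has $p=d+2\ell-4$, $\delta_1=p/2$ and $\delta_2=d/2$. For \eqref{fixed}, the relation \eqref{rel} gives the coefficient $-2p\,\ell(\ell-1)$.

In \eqref{naive}, factors of $X$ stand to the left of factors of $E$ at points 2 and 3. At point 2, we use \eqref{proj} for $\hD_{23}^{n_2}$ and integrate $f_2$ by parts. The first correction is
\begin{equation}
y_1^{n_1}y_2^{n_2}\ \to\ \frac{n_1n_2}{d+\ell+n_1+n_2-4}\;w_3\,\xi_1\,y_1^{n_1-1}y_2^{n_2-1}. \label{corr}
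\end{equation}
The correction at point 3 is the same with all labels raised by one. Further corrections lower the total degree in $y$ and $\by$ by at least four, with one exception, in which the reordering at point 3 acts on the $\xi_1$ in \eqref{corr}. That term contains $\by_3$ and cannot contribute to our monomial. The only contributions thus come from $(n_1,n_2,n_3)=(\ell-1,1,0)$ at point 2 and $(\ell-2,1,1)$ at point 3. Replacing $\xi_a$ by $-2p\delta_a$, we find the coefficient
\begin{equation}
-p\,\ell(\ell-1)\Big(1+\frac{d}{d+\ell-2}\Big).
\end{equation}
For $\ell=2$ this equals $-2p\,\ell(\ell-1)$. There are no other subleading monomials in that case, so we recover the result of~\cite{LW}. For $\ell\ge3$, the difference between \eqref{naive} and \eqref{fixed} is nonzero and has degree $\ell-2$ in $y$. By completeness, a nonzero conserved structure has degree at least $\ell$. Hence \eqref{naive} is not conserved.

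\section{Conclusions}

The multiplicative structure of flat-space three-point amplitudes survives in (A)dS for all spins. It appears as an ordered product of differential operators in \eqref{diff}, and as an ordinary product in momentum space in \eqref{main}. In the second form, adding a YM factor amounts to multiplying by ${\cal A}$ and lowering the dimension by two. All parity-even conserved three-point functions in $d\geq4$ are then generated by one family of scalar integrals.

Our results have some limits. In $d=3$, the correlators are conserved and \eqref{main} holds, but Gram identities can make them dependent, and we have not proved completeness there. We have not treated the parity-odd structures of $d=3,4$. In momentum space we have given the transverse-traceless parts, and have not written out the longitudinal parts that the Ward-Takahashi identities fix.

The identities \eqref{onshell}--\eqref{convert} hold for arbitrary weights, so they also apply to massive and partially massless fields. It would be interesting to know whether those correlators sum to a comparable generating function. Another open question is whether the shifted amplitude ${\cal A}$ has a four-point counterpart that obeys a Jacobi relation.

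\begin{thebibliography}{99}
\bibitem{Metsaev} R.~R.~Metsaev, arXiv:hep-th/0512342.
\bibitem{CPPR} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, arXiv:1107.3554.
\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl.\ Phys.\ B {\bf 269}, 1 (1986).
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, arXiv:0805.3993.
\bibitem{MP} J.~M.~Maldacena and G.~L.~Pimentel, arXiv:1104.2846.
\bibitem{Raju} S.~Raju, arXiv:1201.6449.
\bibitem{FLM} J.~A.~Farrow, A.~E.~Lipstein and P.~McFadden, arXiv:1812.11129.
\bibitem{LM} A.~E.~Lipstein and P.~McFadden, arXiv:1912.10046.
\bibitem{Rev1} M.~Carrillo Gonz\'alez, arXiv:2608.23686.
\bibitem{Rev2} S.~Albayrak and S.~Kharel, arXiv:2609.19252.
\bibitem{LW} H.~Lee and X.~Wang, \emph{Cosmological Double-Copy Relations}, arXiv:2212.11282.
\bibitem{Li} Y.-Z.~Li, arXiv:2212.13195.
\bibitem{CPPR2} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, arXiv:1109.6321.
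\bibitem{KKS} D.~Karateev, P.~Kravchuk and D.~Simmons-Duffin, arXiv:1706.07813.
\bibitem{BDJLP} D.~Baumann, C.~Duaso Pueyo, A.~Joyce, H.~Lee and G.~L.~Pimentel, arXiv:1910.14051.
\bibitem{AKM} S.~Albayrak, S.~Kharel and D.~Meltzer, arXiv:2012.10460.
\bibitem{AKW} S.~Albayrak, S.~Kharel and X.~Wang, arXiv:2312.02154.
\bibitem{JT} E.~Joung and M.~Taronna, arXiv:1110.5918.
\bibitem{JLT} E.~Joung, L.~Lopez and M.~Taronna, arXiv:1211.5912.
\bibitem{Zh} A.~Zhiboedov, arXiv:1206.6370.
\bibitem{ST} C.~Sleight and M.~Taronna, arXiv:1603.00022; arXiv:1702.08619.
\bibitem{BMS} A.~Bzowski, P.~McFadden and K.~Skenderis, arXiv:1304.7760.
\bibitem{INT} H.~Isono, T.~Noumi and T.~Takeuchi, arXiv:1903.01110.
\bibitem{Jain} S.~Jain, R.~R.~John, A.~Mehta, A.~A.~Nizami and A.~Suresh, arXiv:2106.00016.
\bibitem{BMPR} D.~Baumann, G.~Mathys, G.~L.~Pimentel and F.~Rost, arXiv:2408.02727.
\bibitem{Bala} A.~Bala, S.~Jain and Dhruva K.~S., arXiv:2605.06811.
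\bibitem{CK} M.~Carrillo Gonz\'alez and T.~Keseman, arXiv:2606.13770.
\end{thebibliography}

\end{document}
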